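\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{conjecture}{\bf Conjecture}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tX}{\tilde{X}}

\begin{document}
\title{Maximum entropy of bounded sums without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We combine the decomposition of entropy used by Yu and Johnson (2009) with a symmetrization argument to maximize the entropy of a sum of independent random variables $X_1,\ldots,X_n$ on $\{0,1,\ldots,r\}$. For every $r$ and all $n\geq Cr^{30}$, where $C$ is an absolute constant, we prove the sharp inequality
$$H(X_1+\cdots+X_n)\leq \log\left(e^{H_n}+(r-1)e^{H_{n-1}}\right),$$
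where $H_n$ is the entropy of the binomial$(n,1/2)$ distribution. This was conjectured by Kova\v{c}evi\'{c} (2021) for all $n$, and was known for $r\leq 2$ and for $n\leq 2$. For the R\'{e}nyi entropy of order two we solve the problem for all $n$ and $r$, which proves a conjecture of Asgarli, Hartglass, Ostrov and Walden on loaded dice. The continuous version of the Shannon inequality is obtained up to an error $o(1/n)$.
\end{abstract}

\section{Introduction}
Our subject is the largest entropy attainable by a sum of independent random variables confined to a common range. In information theory this is the sum capacity of the noiseless adder channel. We scale the alphabet $\{0,\ldots,r\}$ to
$$A_r=\{0,1/r,2/r,\ldots,1\}.$$
Throughout, $X_1,\ldots,X_n$ are independent with values in $[0,1]$, their sum is $S$, and $m=n-1$. We write $H$ for the discrete entropy, $h$ for the differential entropy and $D(\cdot\|\cdot)$ for the relative entropy, with natural logarithms. The binomial$(n,1/2)$ probability mass function (pmf) is $b_n$, and $H_n=H(b_n)$.

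For the binary alphabet the answer is classical.

\begin{theorem}[Mateev \cite{M}, Shepp and Olkin \cite{SO}]
\label{som}
If each $X_i$ takes values in $\{0,1\}$, then $H(S)\leq H_n$.
\end{theorem}

On a larger alphabet two aims compete. Mass at the endpoints makes $S$ widely spread, whereas mass in the interior is needed to fill the gaps between the integers. One may assign the second task to a single summand.

\begin{definition}
\label{def}
Let $w_0,w\geq 0$ satisfy $w_0+(r-1)w=1$. In the {\it standard configuration} with weights $(w_0,w)$, the variable $X_1$ has mass $w_0/2$ at each of $0,1$ and mass $w$ at every other point of $A_r$, while $X_2,\ldots,X_n$ are uniform on $\{0,1\}$. The pmf of $S$ on $r^{-1}\Z$ is then
\begin{equation}
\label{q}
q(s)=\begin{cases} w_0\,b_n(s), & s\in\Z,\\ w\,b_m(\lfloor s\rfloor), & s\notin\Z.\end{cases}
\end{equation}
\end{definition}

The entropy of (\ref{q}) is largest when
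\begin{equation}
\label{weights}
w_0=e^{H_n-H^*},\qquad w=e^{H_m-H^*},
\end{equation}
and it then equals
$$H^*=\log\left(e^{H_n}+(r-1)e^{H_m}\right).$$

\begin{conjecture}[\cite{K21}]
\label{conj1}
If each $X_i$ takes values in $A_r$, then $H(S)\leq H^*$.
\end{conjecture}

Kova\v{c}evi\'{c} proved the case $n=2$ in \cite{K21} and, recently, the ternary case $r=2$ in \cite{K26}. The conjecture is modeled on an older problem about differential entropy, due to Shamai. That problem was solved by Ordentlich \cite{O}, and more briefly by Yu \cite{Y08}, when every $X_i$ is symmetric about $1/2$. The difficulty in both settings is to dispense with symmetry. As far as we know, no case of Conjecture \ref{conj1} with $r\geq3$ and $n\geq 3$ has been proved. Our main result covers every alphabet, apart from finitely many $n$ for each.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that Conjecture \ref{conj1} holds whenever $n\geq Cr^{30}$. In this range, equality forces $n-1$ of the summands to take values in $\{0,1\}$.
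\end{theorem}

We have not tried to optimize the exponent. For the R\'{e}nyi entropy of order two, namely $-\log\sum_s\Pr(S=s)^2$, no restriction on $n$ is needed.

\begin{theorem}
\label{dice}
For all $n,r\geq 1$, if each $X_i$ takes values in $A_r$, then
\begin{equation}
\label{l2}
\sum_s\Pr(S=s)^2\geq \frac{2n-1}{(2n-1)r+1}\binom{2m}{m}4^{-m}.
\end{equation}
Equality holds if and only if, up to the order of the summands, we have the standard configuration with $w_0/w=2n/(2n-1)$.
\end{theorem}

The left side of (\ref{l2}) differs by a constant from the squared Euclidean distance between the pmf of $S$ and the uniform pmf on its $nr+1$ possible values. Theorem \ref{dice} therefore says how to load $n$ dice so that their total is as nearly uniform as possible, a question going back to Gasarch and Kruskal \cite{GK}. Asgarli, Hartglass, Ostrov and Walden \cite{AHOW} answered it for two dice and conjectured the above solution in general.

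Our treatment of the Shannon entropy follows Yu and Johnson \cite{YJ}. To prove that entropy is concave under thinning, they split it into a relative entropy, controlled by data processing, and a linear term, controlled by ultra-log-concavity. We use this splitting twice, with two reference distributions. The additional ingredient is that symmetrizing a summand cannot increase the modulus of its characteristic function. This allows us to pass to symmetric summands, where a combinatorial bound is available.

Section II treats symmetric sums and symmetrization. Theorem \ref{dice}, which shows the method in its simplest form, is proved in Section III, and Theorem \ref{main} in Section IV. Section V concerns the continuous problem and the cases that remain open.

\section{Preliminaries on symmetric sums}
Call $X_i$ {\it symmetric} if $1-X_i$ has the same distribution. The {\it symmetrization} $\tX_i$ equals $X_i$ or $1-X_i$ according to an independent fair coin, and $\tS=\sum_i\tX_i$. Let $\Theta=\{S\}$ be the fractional part of $S$, and put
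$$\psi(x)=\{x\}(1-\{x\}),\qquad \Psi=\sum_i E\psi(X_i),$$
$$\epsilon_i=EX_i-1/2,\qquad I(S)=\Var(E[S|\Theta]).$$
Symmetrization does not change $\Psi$. Since $\Var(X_i)=1/4-\epsilon_i^2-E\psi(X_i)$, we have
\begin{equation}
\label{var}
E\,\Var(S|\Theta)=\frac n4-\sum_i\epsilon_i^2-\Psi-I(S).
\end{equation}
We shall also need the Fourier series
\begin{equation}
\label{series}
\psi(x)=\sum_{k\geq1}\frac{1-\cos 2\pi kx}{\pi^2k^2}.
\end{equation}

Our combinatorial tool is Katona's intersection theorem \cite{Ka}. Suppose that $1\leq k\leq n$, that $n+k$ is odd, and that $\mathcal{F}$ is a family of subsets of $\{1,\ldots,n\}$ with $|U\cap V|\geq k$ for all $U,V\in\mathcal{F}$. Then
$$|\mathcal{F}|\leq 2\sum_{i\geq (n+k-1)/2}\binom{n-1}{i}.$$
The resulting tail bound (\ref{tail}) below is known; see Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{DJS}, and compare \cite{O,Y08}. We need a version that accounts for atoms at the integers.

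\begin{proposition}
\label{peak}
Let the $X_i$ be symmetric, and let $G$ be the event that all of them lie in $\{0,1\}$. Suppose that $f:\Z\to\mathbf{R}$ satisfies $f(j)=f(m-j)$ and is nondecreasing for $j\geq m/2$. If $\Pr(G)<1$, then
$$E\left[\left.\frac{f(\lfloor S\rfloor)+f(\lceil S\rceil-1)}2\,\right|\,G^c\right]\leq\sum_j b_m(j)f(j).$$
\end{proposition}
\begin{IEEEproof}
Condition on the values $a_i=|X_i-1/2|$. Then $S=n/2+\sum_i\pm a_i$ with independent fair signs, and on $G^c$ we may assume $a_1<1/2$.

Fix an integer $j$ with $n/2\leq j<n$, and identify a choice of signs with its set of plus signs. If both $U$ and $V$ give $S>j$, then adding the two inequalities yields
$$2j-n<2\sum_{i\in U\cap V}a_i\leq|U\cap V|.$$
Katona's theorem with $k=2j-n+1$ gives
\begin{equation}
\label{tail}
\Pr(S>j)\leq\sum_{i\geq j}b_m(i),
\end{equation}
and this is trivial for $j\geq n$. Now apply (\ref{tail}) with $a_1+\eta$ and with $a_1-\eta$ in place of $a_1$, for small $\eta>0$. (The sign of a coefficient does not affect the distribution.) A choice of signs with $S=j$ is counted in exactly one of the two cases. Hence the right side of (\ref{tail}) also bounds the average of $\Pr(S>j)$ and $\Pr(S\geq j)$.

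This average is $\Pr(M\geq j)$, where $M$ equals $\lfloor S\rfloor$ or $\lceil S\rceil-1$ according to a fair coin. As $M$ is symmetric about $m/2$, its distance from $m/2$ is stochastically no larger than that of a variable with pmf $b_m$. The claim follows.
\end{IEEEproof}

Define
$$F(s)=\frac{\lfloor s\rfloor+\lceil s\rceil}{2},\qquad J(S)=\Var(E[F(S)|\Theta]).$$

\begin{corollary}
\label{symvar}
If the $X_i$ are symmetric, then
$$\Psi+I(S)\geq \frac14\Pr(S\notin\Z)+J(S).$$
\end{corollary}
\begin{IEEEproof}
Proposition \ref{peak} with $f(j)=(j-m/2)^2$, together with Jensen's inequality, shows that the mean of $(F(S)-n/2)^2$ given $G^c$ is at most $m/4$. Given $G$, the pmf of $S$ is $b_n$ and this mean is $n/4$. Thus
$$\Var(F(S))\leq m/4+\Pr(S\in\Z)/4.$$
Since $S-F(S)$ is a function of $\Theta$, we have $E\,\Var(S|\Theta)=\Var(F(S))-J(S)$. Now use (\ref{var}).
\end{IEEEproof}

To apply Corollary \ref{symvar} to general summands we must compare $I(\tS)$ with $I(S)$. We do so one frequency at a time. For $k\in\Z$ let $e_k(x)=e^{2\pi{\rm i}kx}$, and set
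$$\varphi_k(S)=Ee_k(S),\qquad \chi_k(S)=E[(S-ES)e_k(S)].$$

\begin{proposition}
\label{transfer}
Suppose that $\Psi\leq1$ and $|\varphi_k(S)|\leq t$. Then $|\varphi_k(\tS)|\leq t$ and
$$|\chi_k(\tS)|\leq|\chi_k(S)|+8\pi|k|\sqrt t+t.$$
\end{proposition}
\begin{IEEEproof}
Write $\alpha_i=\varphi_k(X_i)$ and $\beta_i=\chi_k(X_i)$. By independence,
\begin{equation}
\label{product}
\varphi_k(S)=\prod_i\alpha_i,\qquad \chi_k(S)=\sum_l\beta_l\prod_{i\neq l}\alpha_i.
\end{equation}
The same formulas hold for $\tS$, with
$$\tilde\alpha_i={\rm Re}\,\alpha_i,\qquad\tilde\beta_i={\rm i}\,{\rm Im}(\beta_i+\epsilon_i\alpha_i).$$
This proves the first claim.

For the second, label the summands so that $|\alpha_1|$ is smallest. If $l\neq1$, then
$$\prod_{i\neq l}|\tilde\alpha_i|^2\leq\prod_{i\neq l}|\alpha_i|^2\leq\prod_i|\alpha_i|\leq t.$$
Moreover
$$|\beta_l|\leq E|e_k(X_l)-1|\leq4\pi|k|\,E\psi(X_l),$$
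and $|\tilde\beta_l|$ obeys the same bound. So, for both $S$ and $\tS$, the terms of (\ref{product}) with $l\neq1$ have total modulus at most $4\pi|k|\sqrt t$. For the remaining term,
$$|\tilde\beta_1|\prod_{i\neq1}|\tilde\alpha_i|\leq(|\beta_1|+|\alpha_1|)\prod_{i\neq1}|\alpha_i|\leq|\beta_1|\prod_{i\neq1}|\alpha_i|+t,$$
which completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{dice}}
\begin{IEEEproof}[Proof of Theorem \ref{dice}]
Let $P$ and $\tilde P$ be the pmfs of $S$ and $\tS$, and let $\|\cdot\|$ be the Euclidean norm. If $\gamma_i$ is the characteristic function of $X_i-1/2$, then that of $\tX_i-1/2$ is ${\rm Re}\,\gamma_i$. By Parseval's identity,
\begin{equation}
\label{parseval}
\|P\|^2=\frac1{2\pi r}\int_0^{2\pi r}\prod_i|\gamma_i(u)|^2\,{\rm d}u\geq\|\tilde P\|^2.
\end{equation}

Let $q$ be given by (\ref{q}) with
$$w_0=\frac{2n}{(2n-1)r+1},\qquad w=\frac{2n-1}{(2n-1)r+1}.$$
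Because $\|b_n\|^2=\binom{2n}{n}4^{-n}$, we have
$$w_0\|b_n\|^2=w\|b_m\|^2=\|q\|^2,$$
and this number is the right side of (\ref{l2}). Pascal's rule and $w_0\geq w$ give
$$q(s)\geq w\,\frac{b_m(\lfloor s\rfloor)+b_m(\lceil s\rceil-1)}2,\qquad s\in r^{-1}\Z.$$
Apply Proposition \ref{peak} to the $\tX_i$ with $f=-b_m$. It shows that the mean of $q(\tS)$ given $G^c$ is at least $w\|b_m\|^2$. Given $G$, the mean is $w_0\|b_n\|^2$. Hence $Eq(\tS)\geq\|q\|^2$, that is,
\begin{equation}
\label{pyth}
\|\tilde P\|^2\geq\|q\|^2+\|\tilde P-q\|^2.
\end{equation}
Together with (\ref{parseval}), this proves (\ref{l2}).

Suppose that equality holds. By (\ref{parseval}), each $\gamma_i$ is real near the origin, and hence everywhere, by analyticity. The $X_i$ are therefore symmetric, and (\ref{pyth}) gives $P=q$. Now $\Psi=n/4-\Var(S)$ and $E\psi(S)$ are both determined by $P$, and they agree in the standard configuration. Thus $\Psi=E\psi(S)$. On the other hand, for $x,y\in[0,1]$,
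$$\psi(x)+\psi(y)-\psi(x+y)=2\min\{xy,(1-x)(1-y)\}.$$
So $\psi$ is subadditive, strictly so at a pair of non-integers. It follows that almost surely at most one $X_i$ is a non-integer. By independence, $n-1$ of the summands take values in $\{0,1\}$, and by symmetry they are uniform there. The remaining summand is determined by its symmetry and the distribution of $\Theta$.
\end{IEEEproof}

\section{Proof of Theorem \ref{main}}
As in \cite{YJ}, we start from the identity
\begin{equation}
\label{decomp}
H(S)=-D(S\|g)-L(S),\qquad L(S)=E\log g(S),
\end{equation}
where $g$ is a reference pmf. A Gaussian choice of $g$ will show that any competitor is close to a standard configuration. A binomial choice will then give the exact bound.

By Theorem \ref{som} we may assume $r\geq2$. All constants implied by $O(\cdot)$ are absolute. Put
$$\omega=r^{3/2}n^{-1/4},\qquad\kappa=r^2\sqrt\omega.$$
If $n\geq Cr^{30}$, then $r\kappa\leq C^{-1/8}$. We may therefore take $r\kappa$ as small, and $n$ as large, as we please. We use the standard expansion (see \cite{JS})
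\begin{equation}
\label{binent}
H_m=\frac12\log\frac{\pi em}{2}+O(m^{-2}),
\end{equation}
which gives $H_n-H_m=1/(2m)+O(m^{-2})$ and
\begin{equation}
\label{hstar}
H^*=\log r+H_m+\frac1{2rm}+O(m^{-2}).
\end{equation}
Let $\rho^*$ be the pmf on $A_r$ with mass $1/(2r)$ at each endpoint and $1/r$ elsewhere.

\begin{proposition}
\label{stab}
Suppose that $n\geq Cr^{30}$ and $H(S)\geq H^*$. Then $\sum_i\epsilon_i^2=O(\omega)$ and, after relabeling the summands,
\begin{align}
\label{rare}
\sum_{i\geq2}\Pr(X_i\notin\Z)&=O(\kappa),\\
\label{close}
\sum_{x\in A_r}|\Pr(X_1=x)-\rho^*(x)|&=O(\kappa).
\end{align}
\end{proposition}
\begin{IEEEproof}
Let $g$ give mass $1/r$ to each of the $r$ cosets $\theta+\Z$ in $r^{-1}\Z$. Within a coset, take $g(s)$ proportional to $\exp(-2(s-c_\theta)^2/m)$, where $c_\theta=E[S|\Theta=\theta]$ (and $c_\theta=0$ if the coset has probability zero). By Poisson summation the normalizing sum is $\sqrt{\pi m/2}\,(1+O(e^{-m}))$, uniformly in $c_\theta$. By data processing, $D(S\|g)$ is at least the relative entropy $D_0$ of $\Theta$ with respect to the uniform distribution. So (\ref{decomp}), (\ref{var}) and (\ref{binent}) yield
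\begin{align}
\nonumber
H(S)\leq{}&\log r+H_m-D_0+O(m^{-2})\\
\label{gauss}
&+\frac2m\Big(\frac14-\sum_i\epsilon_i^2-\Psi-I(S)\Big).
\end{align}
Comparison with (\ref{hstar}) gives
\begin{equation}
\label{budget}
\frac m2D_0+\sum_i\epsilon_i^2+\Psi+I(S)\leq\frac{r-1}{4r}+O(1/n).
\end{equation}
In particular $\Psi\leq1$, $I(S)\leq1$ and $D_0=O(1/n)$. By Pinsker's inequality, $|\varphi_k(S)|\leq t$ for $0<k<r$, where $t=O(n^{-1/2})$.

Next we symmetrize. Fourier inversion gives $\Pr(\Theta=\theta)=1/r+O(t)$, and so, by Parseval's identity,
\begin{align*}
\sum_{k=1}^{r-1}|\chi_k(S)|^2&=r\sum_\theta\Pr(\Theta=\theta)^2(c_\theta-ES)^2\\
&=(1+O(rt))\,I(S).
\end{align*}
Both statements also hold for $\tS$, because $|\varphi_k(\tS)|\leq t$. Proposition \ref{transfer} gives $|\chi_k(\tS)|\leq|\chi_k(S)|+O(r\sqrt t)$. The vector of these $r-1$ errors has Euclidean norm $O(\omega)$, whence $I(\tS)\leq I(S)+O(\omega)$. Thus (\ref{budget}) implies
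\begin{equation}
\label{budget2}
\sum_i\epsilon_i^2+\Psi+I(\tS)\leq\frac14\Pr(\tS\notin\Z)+O(\omega).
\end{equation}
Corollary \ref{symvar} now shows that $\sum_i\epsilon_i^2+J(\tS)=O(\omega)$.

The function $\sigma(s)=s-F(s)$ is odd and has period one, and $\sigma^2+\psi$ equals $1/4$ off the integers and $0$ on them. In particular $E\sigma(\tS)=0$. By the triangle inequality for standard deviations,
\begin{align*}
I(\tS)&\geq E\sigma(\tS)^2-O\big(J(\tS)^{1/2}\big)\\
&\geq\frac14\Pr(\tS\notin\Z)-E\psi(\tS)-O(\sqrt\omega).
\end{align*}
Inserting this in (\ref{budget2}), we obtain
\begin{equation}
\label{additive}
\Psi-E\psi(\tS)\leq O(\sqrt\omega).
\end{equation}

Expand the left side of (\ref{additive}) by (\ref{series}). With $a_i=E\cos2\pi kX_i$, the coefficient of $1/(\pi k)^2$ is
\begin{equation}
\label{telescope}
\sum_j(1-a_j)-1+\prod_ja_j=\sum_j(1-a_j)\Big(1-\prod_{i<j}a_i\Big).
\end{equation}
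This is nonnegative for every $k$, so it is $O(\sqrt\omega)$ for $k=1$. Fix $k=1$ and label the summands so that $a_1$ is smallest. As $|\prod_ja_j|\leq t$, we get $\sum_j(1-a_j)\leq3/2$, and hence $a_1\geq-1/2$. Also $a_1\leq1/2$, since otherwise
$$\prod_ja_j\geq\exp\Big(-2\sum_j(1-a_j)\Big)\geq e^{-3}>t.$$
The right side of (\ref{telescope}) is therefore at least $\frac12\sum_{j\geq2}(1-a_j)$. Since $1-\cos2\pi x\geq8/r^2$ at the interior points of $A_r$, we arrive at (\ref{rare}).

Finally, by (\ref{rare}), $\{X_1\}=\Theta$ outside an event of probability $O(\kappa)$. By Pinsker's inequality again, $\{X_1\}$ is within $O(\kappa)$ of uniform in total variation. Combined with $EX_1=1/2+O(\sqrt\omega)$, this gives $\Pr(X_1=1)=1/(2r)+O(\kappa)$, and (\ref{close}) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
We may assume $H(S)\geq H^*$, so that Proposition \ref{stab} applies. Define
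$$p=\frac1m\sum_{i\geq2}EX_i,\qquad\tau=\Pr(X_1=1\,|\,X_1\in\Z).$$
Then $p=1/2+O(n^{-1/2})$ and $\tau=1/2+O(r\kappa)$. Let $b$ be the binomial$(m,p)$ pmf, and let
$$b^+(j)=\tau b(j-1)+(1-\tau)b(j).$$
With the weights (\ref{weights}), our second reference pmf is
$$g(s)=\begin{cases} w_0\,b^+(s), & s\in\Z,\\ w\,b(\lfloor s\rfloor), & s\notin\Z.\end{cases}$$
Put $\ell=-\log g$, which is $O(n)$ on $r^{-1}\Z\cap[0,n]$. By (\ref{decomp}), $H(S)\leq E\ell(S)$.

Let $W=\sum_{i\geq2}B_i$, where the $B_i$ are Bernoulli$(EX_i)$ variables, independent of each other and of the $X_i$. We shall prove
\begin{equation}
\label{chain}
E\ell(S)\leq E\ell(X_1+W)\leq H^*,
\end{equation}
where the first inequality is strict unless $X_2,\ldots,X_n$ all take values in $\{0,1\}$. This gives both assertions of the theorem.

We begin with the second inequality. A theorem of Hoeffding \cite{H56} states that $Ef(W)\leq\sum_jb(j)f(j)$ for convex $f$. Being pmfs of Bernoulli sums, $b$ and $b^+$ are ultra-log-concave, so $-\log b$ and $-\log b^+$ are convex on their supports. Hence
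\begin{align*}
E[\ell(X_1+W)\,|\,X_1\notin\Z]&\leq H(b)-\log w,\\
E[\ell(X_1+W)\,|\,X_1\in\Z]&\leq H(b^+)-\log w_0.
\end{align*}
By Theorem \ref{som} and (\ref{weights}), both bounds are at most $H^*$.

For the first inequality, replace $X_2,\ldots,X_n$ by $B_2,\ldots,B_n$ one at a time. When $X_l$ is replaced, let $R$ be the sum of the current summands with indices other than $1$ and $l$. For an interior point $x$ of $A_r$ and $z\in r^{-1}\Z$, define
\begin{align*}
\Lambda_z[f]=E\big[&f(z+X_1+x)-(1-x)f(z+X_1)\\
&-xf(z+X_1+1)\big].
\end{align*}
The mean of $\ell$ before the replacement, minus its mean afterwards, is the sum over such $x$ of $\Pr(X_l=x)\,E\Lambda_R[\ell]$. As $r\kappa$ is small, it suffices to show, for each $x$, that
\begin{equation}
\label{goal}
n\,E\Lambda_R[\ell]=-1/r+O(\kappa).
\end{equation}

Let $\mu=np$, and suppose first that $|z-\mu|\leq n^{3/5}$. The derivative of $\log(u/(1-u))$ near $u=1/2$ is $4+O((u-1/2)^2)$. So for integers $j\in[z,z+2]$,
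\begin{align*}
\delta_j:=\log\frac{b(j-1)}{b(j)}&=\log\frac{j}{n-j}-\log\frac p{1-p}\\
&=\frac{4(j-\mu)}n+O(n^{-6/5}).
\end{align*}
The step function $-\log(w\,b(\lfloor s\rfloor))$ jumps by $\delta_j$ at $j$, while $2(F(s)-\mu)^2$ jumps by $4(j-\mu)$. The value $\ell(j)$ equals the average of the two one-sided limits of the first function, plus
\begin{align*}
&-\log\frac{w_0}w-\log\big(\tau e^{\delta_j/2}+(1-\tau)e^{-\delta_j/2}\big)\\
&=-\log\frac{w_0}w-\Big(\tau-\frac12\Big)\delta_j-\frac{\tau(1-\tau)}2\delta_j^2+O(n^{-6/5}).
\end{align*}
Let $F_\tau$ agree with $F$ off the integers, and set $F_\tau(j)=j+1/2-\tau$ for $j\in\Z$. The last two displays show that, for lattice points $s\in[z,z+2]$,
\begin{align}
\nonumber
n\ell(s)={}&c_0(z)+2(F_\tau(s)-\mu)^2\\
\label{expand}
&+c_1(z)\mathbf{1}_{\Z}(s)+O(n^{-1/5}),
\end{align}
where $c_0(z)$ does not depend on $s$, and
$$c_1(z)=2\tau(1-\tau)\Big(1-\frac{4(z-\mu)^2}{n}\Big)-n\log\frac{w_0}{w}.$$
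Since $\log(w_0/w)=H_n-H_m=O(1/n)$, we have $c_1(z)=O(1+(z-\mu)^2/n)$.

The functional $\Lambda_z$ annihilates constants. Writing
$$A(z)=\Lambda_z[F_\tau],\qquad B(z)=\Lambda_z[(F_\tau-z-1)^2],$$
and noting that $n^{-1/5}\leq\kappa$, we deduce from (\ref{expand}) that
\begin{align}
\nonumber
n\Lambda_z[\ell]={}&c_1(z)\Lambda_z[\mathbf{1}_{\Z}]+4(z+1-\mu)A(z)\\
\label{three}
&+2B(z)+O(\kappa).
\end{align}
Now $|ER-\mu|\leq2$, so Hoeffding's tail inequality \cite{H63} gives $\Pr(|R-\mu|>n^{3/5})\leq2\exp(-n^{1/5})$. On that event the left side of (\ref{three}) and the three main terms, evaluated at $z=R$, are all $O(n^2)$. We may therefore put $z=R$ in (\ref{three}) and take expectations. It remains to estimate the three terms.

By (\ref{close}), $\Lambda_z[f]=O(\kappa\sup|f|)$ for every $f$ of period one. As $E(R-\mu)^2=O(n)$, the first term contributes $O(\kappa)$.

The functional $\Lambda_z$ also annihilates linear functions, and $F_\tau(s)-s$ has period one. Hence $A(z)=O(\kappa)$. Furthermore $A$ has period one. So if $Y$ is one of the summands of $R$, then $E[A(R)|Y=y]$ takes the same value at $y=0$ and $y=1$, and consequently
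$$|\Cov(Y,A(R))|\leq2\Pr(Y\notin\Z)\sup|A|.$$
Summing over $Y$ and using (\ref{rare}) gives $\Cov(R,A(R))=O(\kappa)$. Since $|ER-\mu|\leq2$, the second term also contributes $O(\kappa)$.

The function $B$ is $O(1)$ and has period one, so $EB(R)=B(0)+O(\kappa)$ by (\ref{rare}). In computing $B(0)$ we may give $X_1$ the pmf $\rho^*$, at a cost $O(\kappa)$. We may then set $\tau=1/2$ at the same cost, because this changes $F_\tau$ by $O(r\kappa)$ on events of probability $1/r$. After these changes,
$$E(F(X_1+x)-1)^2=\frac{r-1}{4r},$$
whereas
$$E(F(X_1)-1)^2=E(F(X_1+1)-1)^2=\frac{r-1}{4r}+\frac1{2r}.$$
Thus $2EB(R)=-1/r+O(\kappa)$. This proves (\ref{goal}), and with it (\ref{chain}).
\end{IEEEproof}

\section{Towards the continuous conjecture}
For summands taking arbitrary values in $[0,1]$, the counterpart of Definition \ref{def} has $X_1$ uniform on the interval. The sum then has density $b_m(\lfloor s\rfloor)$ and differential entropy $H_m$. Without the symmetry assumed in \cite{O,Y08}, the problem reads as follows.

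\begin{conjecture}
\label{conj2}
If $S$ has a density, then $h(S)\leq H_{n-1}$.
\end{conjecture}

The analogue of order two follows from the argument of Section III. If $S$ has a square-integrable density $P$, then by Plancherel's theorem $\tS$ has a density of no larger $L^2$ norm. In particular $\tS$ has no atoms, and Proposition \ref{peak} gives $Eb_m(\lfloor\tS\rfloor)\geq\|b_m\|^2$. As in (\ref{pyth}), we obtain the sharp bound
$$\int P(s)^2\,{\rm d}s\geq\binom{2m}{m}4^{-m},\qquad n\geq1.$$

For the Shannon entropy, comparison with a normal density of variance $n/4$ gives $h(S)\leq H_{n-1}+1/(2n)+O(n^{-2})$. Symmetrization removes the term of order $1/n$.

\begin{proposition}
\label{cont}
If $n\geq2$ and $S$ has a density, then
$$h(S)\leq H_{n-1}+O(n^{-11/10}\log n).$$
\end{proposition}
\begin{IEEEproof}
We may assume that $n$ is large and $h(S)\geq H_m$. The derivation of (\ref{gauss}), with $g$ now a density and $D_0=-h(\Theta)\geq0$, gives
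\begin{equation}
\label{gauss2}
h(S)\leq H_m-D_0+\frac2m\Big(\frac14-\Psi-I(S)\Big)+O(m^{-2}).
\end{equation}
As before, $\Psi\leq1$, $I(S)\leq1$, and $|\varphi_k(S)|\leq t=O(n^{-1/2})$ for all $k\neq0$.

Let $K=\lceil n^{1/10}\rceil$, and put
$$N=\sum_{|k|<K}|\chi_k(S)|^2,\qquad u=\sum_{|k|<K}\overline{\chi_k(S)}\,e_k.$$
Then $N=E[(S-ES)u(\Theta)]$, so $N^2\leq I(S)\,E|u(\Theta)|^2$ by the Cauchy--Schwarz inequality. Expanding the square gives $E|u(\Theta)|^2\leq(1+2Kt)N$. Therefore $N\leq(1+2Kt)I(S)$.

To remove the higher frequencies, let $S'=\tS+Y_1+Y_2$, where $Y_1$ and $Y_2$ are further independent variables on $[0,1]$ with the symmetric Fej\'{e}r density $\sum_{|k|<K}(1-|k|/K)e_k$. By (\ref{series}), $E\psi(Y_i)=O(K^{-1}\log K)$. By (\ref{product}), both $\varphi_k(S')$ and $\chi_k(S')$ vanish for $|k|\geq K$, while for $0<|k|<K$,
$$|\varphi_k(S')|\leq t,\qquad|\chi_k(S')|\leq|\chi_k(\tS)|+t.$$
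The density of $\{S'\}$ is thus $1+O(Kt)$. Parseval's identity and Proposition \ref{transfer} give
\begin{align*}
I(S')&=(1+O(Kt))\sum_{|k|<K}|\chi_k(S')|^2\\
&\leq I(S)+O(K^{3/2}\sqrt t).
\end{align*}
Corollary \ref{symvar}, applied to the $n+2$ symmetric summands of $S'$, shows that $\Psi+2E\psi(Y_1)+I(S')\geq1/4$. Hence
$$\Psi+I(S)\geq1/4-O(n^{-1/10}\log n),$$
and the result follows from (\ref{gauss2}).
\end{IEEEproof}

We have not proved Conjecture \ref{conj2} without an error term, nor Conjecture \ref{conj1} when $r\geq3$ and $3\leq n<Cr^{30}$. The obstacle to the former is visible in (\ref{goal}), where the margin $1/r$ disappears as the alphabet becomes dense. For the latter, our comparison of $S$ with $\tS$ relies on $\Theta$ being nearly uniform, which we can guarantee only for large $n$. Theorem \ref{dice} shows that the standard configuration is optimal in all these cases for the entropy of order two.

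\end{document}
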